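\documentclass{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dP}{\mathrm{dP}}
\newcommand{\CB}{\mathrm{CB}}
\title[Almost Fano threefolds with a Mori fibration]{Almost Fano threefolds with a Mori fibration:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

A smooth complex projective threefold $X$ is called \emph{almost Fano} if $-K_X$ is big and nef without being ample. Suppose that $\rho(X)=2$ and that the anticanonical morphism $\psi\colon X\to X'$ is small. The flop $X^+$ is then a threefold of the same kind, and there is one Mori contraction on each side, $\phi\colon X\to Y$ and $\phi^+\colon X^+\to Y^+$. Jahnke, Peternell and Radloff \cite{JPR07} tabulated the possibilities when at least one of them is a fibration, and gave examples for 41 of their 61 entries. Their tables are known to have omissions \cite{Ta22,Ya10,CKMS23}, so we prove their result in corrected form.

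\begin{theorem}\label{main}
If $\phi$ and $\phi^+$ are not both birational, then, up to exchanging $X$ and $X^+$, their invariants are those of one of the $79$ entries of the appendix. Every entry occurs.
\end{theorem}

Compared with the 2007 version of \cite{JPR07}, one open entry is removed and 19 entries are added. We prove that the list is complete and construct 65 entries, including all those with a conic bundle. Three more are classical links of Iskovskikh and Takeuchi, which we quote just as \cite{JPR07} does. This covers every existence claim in the tables of \cite{JPR07}. The remaining eleven entries are open or absent there, and for their existence we refer to Takeuchi \cite{Ta22} and Fukuoka \cite{Fk16,Fk19}.

\vskip.2cm\noindent
The proof in \cite{JPR07} uses a smoothing of $X'$, a study of hyperelliptic $X'$, a separate classification in index two, and computer searches followed by individual exclusions. Takeuchi treats the del Pezzo fibrations of degree $\neq6$ one degree at a time. Here we compare the pull-backs $L$ and $A$ of the ample generators of $Y$ and $Y^+$. In the main case $L+A=-aK_X$ for an integer $a$, and two inequalities across the flop leave so few possibilities that they can be listed by hand. Only three of them need a further argument. For the examples, one deformation lemma replaces the verification that $-K_X$ is nef and $\psi$ is small. The classification then identifies the flop, which never has to be computed.

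\vskip.2cm\noindent
The numerical study of links goes back to Iskovskikh and Takeuchi \cite{IP99,Ta89}. The first inequality of Lemma~\ref{ineq} appears in \cite{JPR07}, and the second is a variant of the Riemann--Roch bounds used there. The invariance of $b_3$ is exploited in \cite{CKMS23}. The first half of Lemma~\ref{deform} is Beauville's argument \cite{Be04}, and K3 surfaces of Picard number two are used to build such threefolds as blow-ups in \cite{CM13,ACM17,Fk16}. The complete intersections and the nine blow-ups in Theorem~\ref{dpex} are those of \cite{JPR07,Ta22}. Several of our conic bundles were obtained by other means in \cite{JPR07,Ta22,Fk16,Ya10,Pr21,Sc25}.

\section{Preliminaries}

\begin{notation}\label{not}
Let $X$, $X^+$ be as above, with $\dim Y\le2$. By \cite{Ko89}, $b_3(X)=b_3(X^+)$. We identify the two Picard groups, call the result $N$, and put
\[H=-K_X,\qquad k=H^3,\qquad (D,D')=H\cdot D\cdot D'.\]
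This form is the same on $X$ and $X^+$, since a multiple of $H$ has a member missing the flopping curves. It has signature $(1,1)$, and it is even because Riemann--Roch gives
\begin{equation}\label{rr}\chi(D)+\chi(-D)=2+\tfrac12(D,D).\end{equation}
As $\psi$ is small, $(H,D)>0$ for effective $D\ne0$. The movable cone is spanned by $L$ and $A$ and has $H$ in its interior. We set
\[m=(H,L),\qquad q=(L,L),\qquad n=(A,A),\qquad \delta=(A^3)_{X^+}.\]
\end{notation}

We recall Mori's classification \cite{Mo82,IP99}. Let $\mu,\mu^+$ be the lengths of the two extremal rays. Then $\ZZ H+\ZZ L$ and $\ZZ H+\ZZ A$ have index $\mu$ and $\mu^+$ in $N$. Hence
\begin{equation}\label{rel}\mu A+\mu^+L\in\QQ_{>0}H.\end{equation}
A fibration has one of the following types.
\begin{itemize}
\item $\dP_d$: a del Pezzo fibration of degree $d\neq7$ over $\PP_1$. Here $(m,q)=(d,0)$, and $\mu=1,2,3$ for $d\le6$, $d=8$, $d=9$.
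\item $\CB_\tau$: a conic bundle over $\PP_2$ with discriminant of degree $\tau$. Here $(m,q)=(12-\tau,2)$. Counting Euler numbers gives $b_3=\tau(\tau-3)$. Either $\tau=0$ and $\mu=2$, or $\tau\ge3$ and $\mu=1$.
\end{itemize}
If $\phi^+$ is birational, let $E$ be its exceptional divisor and let $rA$ be the pull-back of $-K_{Y^+}$, so that $n=r\delta$.
\begin{itemize}
\item If $E$ maps to a curve, of genus $g$ and degree $c=(A,E)$, then $Y^+$ is smooth, $\mu^+=1$, $H=rA-E$ and $(E,E)=2g-2$.
\item If $E$ maps to a point, then $(E,E)=-2$, and $\sigma:=(H,E)$ is $4$, $2$ or $1$ according as $E$ is a plane with normal bundle $\sO(-1)$, a quadric, or a plane with normal bundle $\sO(-2)$. We have $H=rA-\frac\sigma2E$ and $r^3\delta=k+\sigma^2/2$. The length is $2$ if $\sigma=4$ and $1$ otherwise. The number $r$ is an integer unless $\sigma=1$, when $2r$ is odd.
\end{itemize}
A smooth threefold $Y^+$ is denoted $V_{r,\delta}$. By Iskovskikh's list \cite{IP99},
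\begin{equation}\label{isk}
\begin{gathered}
n\le22,\ n\ne20\ \text{ if }r=1;\qquad n\le10\ \text{ if }r=2;\\
n=6\ \text{ if }r=3;\qquad n=4\ \text{ if }r=4.
\end{gathered}
\end{equation}
We also use three standard facts involving K3 surfaces.
\begin{itemize}
\item[(K1)] Let $V$ be a smooth threefold with $-K_V$ big and nef, whose anticanonical morphism contracts no divisor to a point. (The last condition holds if the form $(\ ,\ )$ is nondegenerate.) Then a general $S\in|{-K_V}|$ is a smooth K3 surface, and for every smooth member $\Pic V\to H^2(S,\ZZ)$ is a primitive embedding. These are Reid's theorem and the Lefschetz theorem for semismall maps; see \cite{CHNP13}.
\item[(K2)] A big and nef class $D$ on a K3 surface is free unless $D=j\Gamma+R$, with $|\Gamma|$ an elliptic pencil, $R$ a fixed curve and $D\cdot\Gamma=1$. An ample class of square $4$ is very ample if there is no elliptic pencil \cite{SD74}.
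\item[(K3)] Every even lattice of signature $(1,1)$ is the Picard lattice of a K3 surface on which a prescribed vector of positive square is nef \cite{Mr84}.
\end{itemize}

\begin{lemma}\label{ineq}
We have
\[\text{\rm(1)}\quad (A^3)_X<\delta,\qquad\qquad \text{\rm(2)}\quad\chi(X,A-H)\le\varepsilon:=\chi(X^+,A-H).\]
If $Y^+$ is smooth, then $\varepsilon=1$ when it is a threefold with $r=1$, and $\varepsilon=0$ otherwise.
\end{lemma}

\begin{proof}
On $X^+$ two general members of $|L|$ meet in the flopped curves, on which $L$ is negative, and possibly in a general fibre of $\phi$, on which $L$ is trivial. Thus $(L^3)_{X^+}<0=(L^3)_X$. Products involving $H$ are unchanged by the flop, so (1) follows from \eqref{rel}.

The two line bundles $A-H$ have the same direct image on $X'$. On $X^+$ there are no higher direct images, by Kawamata--Viehweg vanishing. On $X$ there is only $R^1$, which has finite length. This gives (2). Finally $\varepsilon=-\chi(Y^+,-A)$ by Serre duality.
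\end{proof}

\begin{lemma}\label{two}
If $\phi^+$ is birational, then $k\ge4$.
\end{lemma}

\begin{proof}
Let $k=2$, so that $h^0(H)=4$. If $|H|$ is free, $X'$ is a double cover of $\PP_3$. Its involution acts as $-1$ on $N_\QQ/\QQ H$, hence exchanges $X$ and $X^+$, and $\phi^+$ is a fibration.

Otherwise $|H|$ maps its general member onto a conic, by (K1) and (K2). So it maps $X$ onto a quadric surface, and $H\ge M_1+M_2$ with $M_i\neq0$ movable. Then $(H,M_i)=1$ and $H=M_1+M_2$. By the Hodge index theorem $(M_i,M_i)=0$. The $M_i$ therefore span the two edges of the movable cone, and $n=0$.
\end{proof}

In the next lemma $X$ is not assumed to be almost Fano.

\begin{lemma}\label{deform}
Let $X$ be a smooth projective threefold with $\rho(X)=2$, $k>0$, and a Mori fibration of type $\dP_3$, $\dP_8$ or $\CB_\tau$, $\tau\le8$. Exclude the cases $(\CB_8,\,k=4)$, $(\CB_7,\,k=10)$ and $(\dP_8,\,k=8,\,H\notin2N)$. Let $S\in|H|$ be smooth, with $N\to H^2(S,\ZZ)$ a primitive embedding. Then, after a very general small deformation of $(X,S)$, we have $\Pic S=N$, the class $H$ is big and nef, and $\psi$ contracts no divisor.
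\end{lemma}

\begin{proof}
Since $h^i(\sO_X)=h^i(L)=0$ for $i>0$, the surface $S$ is a K3 surface, and $N$ and the fibration persist under deformation. The sequence
\[0\to T_X(-S)\to T_X(-\log S)\to T_S\to0\]
is the residue sequence $0\to\Omega^2_X\to\Omega_X^2(\log S)\to\Omega^1_S\to0$. Its connecting map $H^1(\Omega^1_S)\to H^2(\Omega_X^2)$ is dual to restriction, hence surjective with kernel $N^\perp$. Thus $H^2(T_X(-\log S))=0$, and the deformations of the pair map submersively to those of $S$ preserving $N$. For a very general one, $\Pic S=N$.

It now suffices to show that $H|_S$ is ample. Indeed, $H$ is then nef, and a contracted divisor would be disjoint from $S$, although $N\to\Pic S$ is injective.

Let $R\subset S$ be an irreducible curve with $t:=-H\cdot R\ge0$. Then $R^2=-2$, and $s:=L\cdot R>0$ because $H$ is $\phi$-ample. Write $\mu R=xH-yL$ with integers $x,y$. Intersecting with $L$, $H$, $R$ gives
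\[xm=\mu s+qy,\qquad xk=ym-\mu t,\qquad xt+ys=2\mu .\]
As $m^2>kq$, the first two equations imply $x,y>0$. If $\mu=1$, then $ys\le2$. This leaves only $q=2$, $x=1$, $t=0$ and $(m,k)=(4,4)$ or $(5,10)$. If $\mu=2$, then $ys\le4$ and $xm\le10$. This leaves only $m=k=8$ and $H=2R+L$. These are the excluded cases.
\end{proof}

\begin{remark}\label{fano}
The threefold obtained is either Fano or almost Fano with $\psi$ small. By \cite[Table~2]{MM81}, a Fano threefold with $\rho=2$ has $k\ge10$ in type $\dP_3$, has index $1$ and $k\ge24$ in type $\dP_8$, and in type $\CB_\tau$ has
\[
\begin{array}{c|cccccc}
\tau&8&6&5&4&3&0\\\hline
k&6&12,14&16,18&20,22,24&26,30&30,38,\text{ or }\ge46.
\end{array}
\]
None of the threefolds to which we apply Lemma~\ref{deform} has these invariants.
\end{remark}

We first settle the fibrations of length at least two.

\begin{proposition}\label{long}
If $\mu\ge2$, then up to exchanging the two sides we have one of:
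\begin{enumerate}
\item $\dP_9$--$\dP_9$, $k=54$;
\item $\dP_8$--$\dP_8$, $k=32,16,8$; \ $\dP_8$--$\CB_0$, $k=40$; \ $\CB_0$--$\CB_0$, $k=24,16,8,6$;
\item $\dP_8$--$\dP_4$, $k=16$; \ $\CB_0$--$\dP_5$, $k=22$;
\item $E$ maps to a point, and $(\phi,\sigma,k)=(\dP_8,4,24)$, $(\CB_0,4,32)$, $(\CB_0,1,14)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\mu=3$, then $X=\PP(\sO\oplus\sO(a_1)\oplus\sO(a_2))$ with $a_i\ge0$. A minimal section has $H$-degree $2-a_1-a_2=0$ and does not move. So $a_1=a_2=1$ and $X'$ is the quadric cone, which gives (1). Let $\mu=2$, so that $\mu^+\le2$. Then $N=\ZZ M+\ZZ L$ with $H=2M$ or $H=2M+L$.

\vskip.2cm\noindent
{\bf Case I:} $H=2M$. Here $\mu^+=2$ and $A=aM-L$ with an integer $a\geq1$. Put $j=M^3=k/8$, so that $n-q=a(2ja-m)$.

For two fibrations of the same type we get $ja=m/2\in\{4,6\}$. The value $j=6$ gives $(A^3)_X=0$, contradicting Lemma~\ref{ineq}. For different types we may take $(q,n)=(0,2)$, and then $a=1$, $j=5$.

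If $\phi^+$ is birational, then $\sigma=4$ and $r$ is even. As $X^+$ is not Fano, $r=2$ and $E=xM-L$ with $x=a-1$. The equations $(M,E)=2$, $(E,E)=-2$ give $x(m/2-2)=2+q$. Thus $x=1$ and $k=8+2m$.

\vskip.2cm\noindent
{\bf Case II:} $H=2M+L$. Since $-M$ has no cohomology on the fibres, \eqref{rr} gives
\[\chi(X,M)=2+\tfrac12(M,M)=\begin{cases}k/8&\text{for }\dP_8,\\(k-6)/8&\text{for }\CB_0,\end{cases}\]
and expanding $(H-L)^3$ gives $(M^3)_X=\frac12(M,M)-1$. Also $h^2(M)=0$ for $\dP_8$, while $h^2(M)=h^0(M-5L)$ for $\CB_0$ by duality on $\PP_2$. So $M$ is effective, except possibly for $\CB_0$ with $k=6$.

In that case the form is $\frac14(6x^2-24xy+2y^2)$, of discriminant $33$. It has no isotropic vector, and reduction modulo $3$ shows that it does not represent $-2$. Since $b_3=0$, a birational $\phi^+$ would have $(E,E)=-2$. Hence $\phi^+$ is a conic bundle, and $(H,A)^2-12=33(\mu^+)^2$ forces $\mu^+=2$.

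Now let $M$ be effective. We claim that $M=A$ or $M=E$. By \eqref{rel}, $\mu^+M=A-jH$ with an integer $j\ge0$. If $j=0$, then $M=A$, as $A$ is primitive. If $j\ge1$, then $M$ is negative on the fibres of $\phi^+$. So $\phi^+$ is birational, and pushing forward gives $jr\le1$. For $r=1$ we get $M=E$. For $r=\frac12$ we get $M=(2-j)H+E$, and $j=2$ because $(H,M)<k$.

If $M=A$, Lemma~\ref{ineq}(1) says $n\le2\delta$. For birational $\phi^+$ this means $r\le2$, which is absurd since $rA-H=(r-2)M-L$ is effective. So $n=0$, $k=2m-q$ and $(H,A)=(m-q)/2$, which is (3).

If $M=E$, then $h^0(M)=1$, hence $h^2(M)=0$ and $\chi(M)=1$. Thus $(E,E)=-2$, and $(H,E)=(k-m)/2$ is $0$ for $\dP_8$ and $1$ for $\CB_0$. Only $\CB_0$ with $k=14$ and $\sigma=1$ is possible.
\end{proof}

\noindent{\bf For the rest of the classification we assume that all fibrations have length one.} Thus $N=\ZZ H+\ZZ L$.

\begin{proposition}\label{num}
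If $\mu^+=1$, there are integers $a\ge1$ and $u$ with
\[A=aH-L,\qquad ak=2(m+u),\qquad n=q+2au,\qquad (H,A)=m+2u.\]
In particular $a$ divides $m+u$. Moreover
\begin{align}
m&>n+2q-\delta&&\text{if }a=1,\label{I}\\
(a+1)m&\ge(2a-1)u+12+3q-\frac{6\varepsilon}{a-1}&&\text{if }a\ge2.\label{II}
\end{align}
If $E$ maps to a curve, then
\begin{equation}\label{genus}c=rn-m-2u,\qquad 2g-2=r^2n-2r(m+2u)+k.\end{equation}
If $E$ maps to a point (now $\mu^+=2$ is allowed), then $E=xH-yL$ with $x,y\ge1$ and
\begin{equation}\label{point}xk=ym+\sigma,\qquad x(ym-\sigma)=2+qy^2 .\end{equation}
Here $ym-\sigma$ is even, and $y^3$ divides $k+8$, $k+2$, $8k+4$ for $\sigma=4,2,1$ respectively.
\end{proposition}

\begin{proof}
The first line follows from \eqref{rel}, since $k$ is even. Inequality \eqref{I} is Lemma~\ref{ineq}(1), because $(H-L)^3=k-3m+3q$. Riemann--Roch on $X$ and on a general member of $|L|$ gives
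\[\chi(jH-L)=\frac{j(j+1)(2j+1)}{12}k+2j-\frac{j(j+1)m-jq}{2}.\]
For $j=a-1$ this equals $\frac{a-1}6\big((2a-1)u+12+3q-(a+1)m\big)$, so \eqref{II} is Lemma~\ref{ineq}(2). Formula \eqref{genus} computes $(A,E)$ and $(E,E)$, and \eqref{point} restates $(H,E)=\sigma$, $(E,E)=-2$. Finally \eqref{rel} gives $y=r$ for $\sigma=4,2$ and $y=2r$ for $\sigma=1$, and $r^3\delta=k+\sigma^2/2$.
\end{proof}

\begin{lemma}\label{curve}
If $E$ maps to a curve, one of the following holds.
\begin{enumerate}
\item $a=1$, $r\ge2$ and $m>(r-1)\delta+2q$. If $r=2$, then $q=0$ and $m=\delta+1\ge3$.
\item $a=2$, $r=1$, $g=0$ and $(m,k,n)=(c+q+4,\ 2c+q+6,\ 4c+q+8)$.
\item $a=2$, $r\ge2$, $u\in\{1,2\}$, and $m\ge u+q+4$ with $m+u$ even.
\item $a\ge3$, $u\ge1$ and $m+u\in\{2a,3a,\dots\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=1$. Then $E=(r-1)H-rL$ shows $r\ge2$, and the inequality is \eqref{I}. For $r=2$ we have $g=\delta+1+\frac32q-m\ge0$. This forces $q=0$ and $m=\delta+1$, and then $c=\delta-1>0$.

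Let $a\ge2$. Lemma~\ref{two} gives $m+u\ge2a$. If $u\le0$, then $u=0$, $n=2$ and $c=2r-m\le0$, which is impossible. For $a=2$, $r=1$, inequality \eqref{II} reads $m\ge u+q+2$, whereas $2g-2=u+q-m$. So equality holds and $c=u-2$, which is (2). For $a=2$, $r\ge2$, use \eqref{II} and \eqref{isk}.
\end{proof}

\section{Del Pezzo fibrations}

\begin{setup}
In the next three propositions $\phi$ has type $\dP_d$ with $d\le6$. Thus $q=0$ and $m=d$.
\end{setup}

\begin{proposition}\label{dpfib}
If $\phi^+$ is a fibration, then either it has type $\dP_d$ and $k=2d/a$, where $a\mid d$ and $(a,d)\ne(2,2)$; or it has type $\CB_{10-d}$ and $k=2d+2$, where $d\ge3$.
\end{proposition}

\begin{proof}
We have $2au=n\in\{0,2\}$. If $u=0$, then $a\mid d$, and \eqref{II} excludes $a=d=2$. Otherwise $a=u=1$, and \eqref{I} gives $d\ge3$.
\end{proof}

\begin{proposition}\label{dppoint}
If $E$ maps to a point, then $(\sigma,d,k)$ is $(4,6,10)$, $(2,4,6)$, $(2,2,6)$ or $(1,3,4)$.
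\end{proposition}

\begin{proof}
By \eqref{point}, $x=1$, $yd=\sigma+2$ and $k=2\sigma+2$. For $\sigma=4,2,1$ the cube $y^3$ divides $18,8,36$. So $y=1$ or $y=\sigma=2$.
\end{proof}

\begin{proposition}\label{dpcurve}
If $E$ maps to a curve, then $X$ is in Table~\ref{T4}.
\end{proposition}

\begin{proof}
Cases (1) and (2) of Lemma~\ref{curve} give the first nine and the next two entries. In case (4) we have $au\le11$ and $d\le6$, so $a\le4$. For $a=3$, inequality \eqref{II} requires $4d\ge5u+9$. Cases (3) and (4) therefore leave five triples. We compute $g$ from \eqref{genus} for each $r$ permitted by \eqref{isk}:
\[
\begin{array}{c|cc|cccc}
(a,u,d)&k&n&r=1&r=2&r=3&r=4\\\hline
(2,1,5)&6&4&&-2&&8\\
(2,2,6)&8&8&&1&&\\
(3,1,5)&4&6&-1&1&9&\\
(3,3,6)&6&18&1&&&\\
(4,2,6)&4&16&1&&&
\end{array}
\]
Negative values are impossible. So is $(3,1,5)$ with $r=2$. Indeed, a quintic del Pezzo surface is rational over any field \cite{Sw72}, so $X$ is rational, but the smooth cubic $Y^+$ is not \cite{CG72}. The last five entries of the table remain.
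\end{proof}

\begin{theorem}\label{dpex}
All entries of Tables \ref{T1}, \ref{T3} and \ref{T4} occur.
\end{theorem}

\begin{proof}
In (1)--(3) the type of $\phi$, the degree and the index match exactly one entry of the appendix. So it is enough to construct $X$.

\vskip.2cm\noindent
(1) Let $Z$ be $\PP_4$, a smooth quadric fourfold, or a smooth del Pezzo fourfold of degree $d\le5$. Take general $x_0,\dots,x_3\in H^0(\sO_Z(1))$. Their common zeros form a nonempty reduced finite set $\Sigma$. Put
\[X=\{t_0x_0+t_1x_1=t_0x_2+t_1x_3=0\}\subset Z\times\PP_1 .\]
This is smooth, by Bertini's theorem away from $\Sigma$ and because the $x_i$ are local coordinates at $\Sigma$. It has $\rho=2$ by the Lefschetz theorem. The class $H$ is the pull-back of $\sO_Z(3)$, $\sO_Z(2)$, $\sO_Z(1)$ respectively, and $\psi$ contracts exactly $\Sigma\times\PP_1$. We get $\dP_9$, then $\dP_8$ with $k=32$, and $\dP_d$ with $k=2d$.

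\vskip.2cm\noindent
(2) In $\PP(\bigoplus\sO_{\PP_1}(a_i))$, with tautological class $\zeta$, take a general divisor in the following very ample class:
\[
\begin{array}{c|c|c|c|c}
(a_i)&X&H&\phi&k\\\hline
(0,0,0,1)&3\zeta+L&\zeta&\dP_3&4\\
(0,0,0,0)&3\zeta+2L&\zeta&\dP_3&2\\
(0,0,0,1)&2\zeta+L&2\zeta&\dP_8&24\\
(0,0,0,0)&2\zeta+2L&2\zeta&\dP_8&16\\
(0,1,1,1)&2\zeta+L&2\zeta-2L&\dP_8&8\\
(0,0,1,1)&2\zeta+L&2\zeta-L&\dP_8&16
\end{array}
\]
Then $X$ is smooth with $\rho=2$, and $H$ is nef. In the fifth line the base locus of $H$ is finite. In the sixth it lies on the irreducible curve $X\cap\PP(\sO^2)$, where $H$ has degree $0$. Now apply (K1), Lemma~\ref{deform} and Remark~\ref{fano}.

\vskip.2cm\noindent
(3) Let $X$ be an example with $H=2M$. By Lemma~\ref{deform} we may assume $\Pic S=N$ for a smooth $S\in|H|$. Let $\hat X\to X$ be the double cover branched along $S$. Then $-K_{\hat X}$ is the pull-back of $M$, so $\hat X$ is almost Fano with small anticanonical morphism. The ramification divisor is anticanonical and isomorphic to $S$, so $\rho(\hat X)=2$ by (K1). The invariants $(k,m)$ become $(k/4,m/2)$. From $\dP_8$ with $k=24,16,8$ we thus get $\dP_4$ with $k=6,4,2$.

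\vskip.2cm\noindent
(4) Consider the nine entries of Table~\ref{T4} with $a=1$. A general $T\in|(r-1)A|$ on $Y^+$ is a del Pezzo surface of degree $(r-1)\delta\in\{2,\dots,5\}$. Let $R$ be a sum of $e=d-(r-1)\delta\le r-1$ disjoint lines $l_i\subset T$. The class
\[-(r-1)K_T-R=\sum(-K_T-l_i)-(r-1-e)K_T\]
is that of a line, that of a conic, or free and big. It thus contains a smooth irreducible curve. Let $X^+$ be the blow-up of $Y^+$ along this curve, and let $F\simeq T$ be the strict transform of $T$.

Then $F|_F=R$, so $|F|$ is a pencil with base locus $R$. Also $H=A+F$, and $H|_F=-K_T+R$ is nef, so $H$ is big and nef. Since $H\cdot l_i=0$ and $F\cdot l_i=-1$, the $H$-trivial curves are exactly the $l_i$. Finally $F$ is movable, with $(F,F)=0$ and $(H,F)=d$. It therefore defines a fibration of type $\dP_d$ on the flop.

\vskip.2cm\noindent
(5) The entries marked $\circ$ are the classical links starting from a line on $V_{1,12}$, a conic on $V_{1,16}$ and a point on $V_{1,18}$; see \cite{Ta89} and \cite[\S\S4.3--4.5]{IP99}. The entries marked $\dagger$ are constructed in \cite{Ta22} for $d=2,5$ and in \cite{Fk16,Fk19} for $d=6$.
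\end{proof}

\begin{remark}
The splitting types listed in \cite{JPR07} follow from Tables \ref{T1}--\ref{T3}. Let $H_1$ be $H$ divided by the index, and $\sE=\phi_*\sO(H_1)$. For index $1,2,3$ its rank is $d+1$, $4$, $3$ and its degree is $k/2+2-d$, $k/8-2$, $2$. All summands have degree $\ge-1$, because $H^1(\sE)=0$.

If $H_1-2L$ is not effective, the expressions for $A$ and $E$ in the tables give $h^0(H_1-L)=\max(\deg\sE,0)$. The degrees of the summands then differ by at most one. (For $\dP_8$--$\dP_4$ we use the side $\dP_4$.) Otherwise $H-2L$ is $A$ or $E$ and has $2,3,1$ sections for $d=4,5,2$. This forces the types $(0,1^2,2^2)$, $(0,1^2,2^3)$ and $(0,1,2)$.
\end{remark}

\section{Conic bundles}

\begin{setup}
In the next three propositions $\phi$ has type $\CB_\tau$ with $\tau\ge3$. Thus $q=2$ and $m=12-\tau\le9$. By the previous section we may assume $\dim Y^+\ge2$.
\end{setup}

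\begin{proposition}\label{cbfib}
If $\phi^+$ is a conic bundle, then $X$ is in Table~\ref{T5}.
\end{proposition}

\begin{proof}
Here $u=0$, so $\phi^+$ has type $\CB_\tau$ too, $a\mid m$ and $k=2m/a$. By \eqref{I} and \eqref{II}, either $a=1$ and $m\ge7$, or $a\geq2$ and $(a+1)m\ge18$. These are the entries of the table with $\tau>0$, together with $(\tau,k)=(4,4)$.

Suppose $(\tau,k)=(4,4)$, so that $A=4H-L$. Flops deform in families \cite{KM92}, so by Lemma~\ref{deform} we may assume that $\Pic S=N$ and $H|_S$ is ample. The discriminant $56$ is not a square. Hence $H|_S$ is very ample by (K2), and $X'$ is a quartic in $\PP_4$.

We use the following local fact; see \cite{Wi97}. A neighbourhood of the flopping locus has a small deformation in which this locus splits into disjoint $(-1,-1)$-curves. If their $L$-degrees are $d_1,\dots,d_\nu$, then the flop lowers $L^3$ by $\sum d_i^3$ and raises $c_2\cdot L$ by $2\sum d_i$. On $X$ we have $L^3=0$ and $c_2\cdot L=6+\tau=10$. On $X^+$ we have $L=4H-A$, so $L^3=-104$ and $c_2\cdot L=96-10$. Thus
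\[\sum d_i^3=104,\qquad\sum d_i=38 .\]
The local deformation turns the singularities of $X'$ into $\nu$ nodes and does not change the topology of $X$. A smooth quartic has Euler number $-56$, and $X$ has Euler number $6-b_3=2$. So $2=-56+2\nu$ and $\nu=29$.

A general $T\in|L|$ has $H^2=8$, $H\cdot K_T=-6$, $K_T^2=4$ and $c_2(T)=8$. By the double point formula \cite[\S9.3]{Fu84}, the map $T\to\PP_4$ has
\[\tfrac12\big(8^2-10\cdot8+5\cdot6-4+8\big)=9\]
double points, counted with multiplicity. They are concentrated at the singularities of $X'$. Their number is conserved in the local deformation, to which $T$ extends because $R^1\psi_*\sO(L)=0$. After deformation, $T$ has $d_i$ pairwise transversal branches at the $i$-th node. So $\sum\binom{d_i}2=9$ and $\sum d_i^2=56$.

Now $\sum(d_i-1)(d_i-2)=56-114+58=0$, so every $d_i$ is $1$ or $2$. But then $\sum d_i^3=3\cdot56-2\cdot38=92$, a contradiction.
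\end{proof}

\begin{proposition}\label{cbpoint}
If $E$ maps to a point, then $(\sigma,\tau,k)=(2,6,8)$ or $(1,7,6)$.
\end{proposition}

\begin{proof}
The even number $k$ satisfies $4\le k\le\min(40,9y+\sigma)$, by Lemma~\ref{two}, the Hodge index theorem and \eqref{point}. The divisibility by $y^3$ in Proposition~\ref{num} then excludes $y\ge3$. For $y\le2$, the solutions of \eqref{point} with $x>1$ have $k=2$. So $x=1$ and $k=2\sigma+2+2y^2$.

If $y=2$, divisibility by $8$ gives $\sigma=2$. Then $m=6$, $a=1$, $\delta=2$ and $n=4$, contradicting \eqref{I}. So $y=1$ and $m=\sigma+4$. The value $\sigma=4$ would give $n=20$, contradicting \eqref{isk}.
\end{proof}

\begin{proposition}\label{cbcurve}
If $E$ maps to a curve, then $X$ is in Table~\ref{T7}.
\end{proposition}

\begin{proof}
Cases (1) and (2) of Lemma~\ref{curve} give the first two and the next three entries. In case (4) we have $au\le10$, $au\ne9$ and $m\le9$, so $u\le2$ and $a\le5$. For $a=3$, inequality \eqref{II} requires $4m\ge5u+15$, with equality only if $r=1$. Cases (3) and (4) therefore leave the following values of $g$:
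\[
\begin{array}{c|cc|ccc}
(a,u,m)&k&n&r=1&r=2&r=3\\\hline
(2,1,7)&8&6&&-1&5\\
(2,1,9)&10&6&&-4&0\\
(2,2,8)&10&10&&2&\\
(3,1,5)&4&8&0&&\\
(3,1,8)&6&8&-2&0&\\
(3,2,7)&6&14&0&&\\
(4,1,7)&4&10&-1&5&\\
(4,2,6)&4&18&2&&\\
(5,1,9)&4&12&-2&&\\
(5,2,8)&4&22&2&&
\end{array}
\]
In the line $(4,2,6)$ we would have $b_3(X)=18$ but $b_3(X^+)=b_3(V_{1,18})+2g=8$. The other nonnegative values are the last eight entries of the table.
\end{proof}

This proves that the lists are complete. The following result finishes the proof of Theorem~\ref{main}.

\begin{theorem}\label{cbex}
All entries of Tables \ref{T2}, \ref{T5}, \ref{T6} and \ref{T7} occur.
\end{theorem}

\begin{proof}
Each of the following pairs $(\tau,k)$ appears exactly once in these tables, and there are no others:
\[
\begin{array}{c|l@{\qquad\quad}c|l}
\tau&k&\tau&k\\\hline
0&6,8,14,16,22,24,32,40&6&2,4,\dots,10\\
3&2,6,10,14,18,22&7&2,4,6,8\\
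4&2,4,\dots,18&8&2\\
5&2,4,\dots,14&&
\end{array}
\]
By Remark~\ref{fano} it suffices to find, for each pair, a conic bundle satisfying the hypotheses of Lemma~\ref{deform}.

\vskip.2cm\noindent
{\bf (1) $\tau=0$.} By (K3) there is a K3 surface $S$ whose Picard lattice has a basis $L,M$ with $L$ nef, $L^2=2$, $L\cdot M\in\{0,1\}$ and discriminant $(L\cdot M)^2-2M^2=36-k/2$. A $(-2)$-class orthogonal to $L$, or an isotropic class of degree $1$, would force the discriminant to divide $4$. So $L$ is ample and free, and defines a double cover $\pi\colon S\to\PP_2$. Then $S$ embeds in $X=\PP(\pi_*\sO(M))$, and $\Pic X\to\Pic S$ is an isomorphism. By adjunction $S$ is anticanonical. The discriminant of $\Pic X$ is $(12^2-2H^3)/4$, so $H^3=k$.

\vskip.2cm\noindent
{\bf (2) $\tau=6$.} The examples with $\tau=0$ and $8\mid k$ have index two. Take their double covers, as in step (3) of Theorem~\ref{dpex}.

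\vskip.2cm\noindent
{\bf (3) $\tau=7,8$.} In $\PP(\bigoplus\sO_{\PP_2}(a_i))$ take a general complete intersection of very ample divisors:
\[
\begin{array}{c|c|c}
(a_i)&\text{divisors}&(\tau,k)\\\hline
(0,1,1)&2\zeta+L&(7,8)\\
(0,0,0,1)&\zeta+L,\ 2\zeta+L&(7,6)\\
(0,0,0,0,0)&\zeta+L,\ \zeta+L,\ 2\zeta+L&(7,4)\\
(0,0,0,0)&\zeta+2L,\ 2\zeta+L&(7,2)\\
(0,0,0,0)&\zeta+L,\ 2\zeta+2L&(8,2)
\end{array}
\]
Here $\rho=2$ and $H=\zeta$ is free, so (K1) applies.

\vskip.2cm\noindent
{\bf (4) $\tau=3,4,5$.} We apply one elementary transformation, in the sense of Sarkisov \cite{Sa81}, to a Fano conic bundle $X_0$. Put $H_0=-K_{X_0}$ and $k_0=H_0^3$. We use the following families of \cite[Table~2]{MM81}, each with an integer $b$:
\[
\begin{array}{c|ccccc}
\text{No.}&9&11&13&16&24\\\hline
(\tau,k_0,b)&(5,16,1)&(5,18,1)&(4,20,1)&(4,22,1)&(3,30,2)
\end{array}
\]
In each case $G=H_0-bL$ is free and defines the second contraction. This is the blow-up of a curve if $b=1$ and a $\PP_1$-bundle if $b=2$, and its nontrivial fibres map to lines in $\PP_2$. Let $B\subset\PP_2$ be a general curve of degree $b$, with preimage $T$. Then $-K_T=G|_T$ is ample, $K_T^2=8-b\tau$, and $H_0|_T=-K_T+b^2f$, where $f$ is a fibre.

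\vskip.2cm\noindent
(i) \emph{Two sections.} Consider classes $\Gamma$ on $T$ with $\Gamma\cdot f=1$ and $\Gamma^2+K_T\cdot\Gamma=-2$. Every value of $\Gamma^2$ occurs: adding $f$ to a section raises the square by $2$, and adding a component of a singular fibre that meets it raises the square by $1$. If $\Gamma^2\ge-1$, then $\Gamma$ is the class of a line or a conic plus a nonnegative multiple of $f$, so it contains a smooth section.

The class $\Gamma'=H_0|_T-\Gamma$ satisfies the same two equations, and $\Gamma^2+\Gamma'^2=K_T^2+2b^2-4$ equals $1,2,6$ for $\tau=5,4,3$. So we can choose distinct smooth sections with $\Gamma+\Gamma'\in|H_0|_T|$ for which
\[w:=\Gamma'^2-\Gamma^2=H_0\cdot(\Gamma'-\Gamma)\]
is any odd number with $|w|\le3$ if $\tau=5$, any even number with $|w|\le4$ if $\tau=4$, and any even number with $|w|\le8$ if $\tau=3$.

Since $H^1(G)=0$, some member of $|H_0|$ cuts out $\Gamma+\Gamma'$ on $T$. Let $S$ be general in the system spanned by this member and $T+|G|$. It is smooth off $\Gamma\cup\Gamma'$ by Bertini's theorem. It is smooth where the curve $S\cap T$ is. At the finitely many remaining points it is smooth because a general member of $T+|G|$ is.

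\vskip.2cm\noindent
(ii) \emph{The transformation.} Near a point of $B=\{t=0\}$, extend $\Gamma$ to a local analytic section of $X_0\to\PP_2$ and split off a hyperbolic plane from the quadratic form. With functions $\Delta,\alpha,\beta,\gamma$ on the base, this gives
\[X_0\colon\ z_0z_2=\Delta z_1^2,\qquad \Gamma\colon\ t=z_1=z_2=0,\qquad S\colon\ t\alpha z_0+\gamma z_1+\beta z_2=0.\]
The coordinates $(z_0',z_1',z_2')=(tz_0,z_1,z_2/t)$ satisfy the same quadratic equation, so they define a smooth conic bundle with the same discriminant. Away from $B\cap\{\Delta=0\}$ it arises by blowing up $\Gamma$ and contracting $T$. A conic bundle is determined by its restriction to the complement of a finite set, so these local models glue to a conic bundle $X\to\PP_2$. One prime divisor has been replaced by another, so $\rho(X)=2$.

The transform of $S$ is $\alpha z_0'+\gamma z_1'+t\beta z_2'=0$. Along $B$ we have $(\alpha,\gamma)\ne(0,0)$ since $S$ is smooth, and $(\Delta,\gamma)\neq(0,0)$ since $S\cap T$ contains no component of a fibre. Hence near $B$ both $S$ and its transform are finite double covers with branch curve $\gamma^2=4t\alpha\beta\Delta$, and they are isomorphic. By adjunction $S\subset X$ is again anticanonical.

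The blow-up subtracts $\Gamma$ from the normal bundle of $S$, and the contraction adds $\Gamma'$. On $S$ we have $\Gamma+\Gamma'=bL$, hence $(\Gamma-\Gamma')^2=-8-2b^2$. Therefore
\[H|_S=H_0|_S+\Gamma'-\Gamma,\qquad k=k_0+2w-8-2b^2 .\]
The choices of $k_0$ and $w$ above give all the required values of $k$.

\vskip.2cm\noindent
(iii) \emph{Primitivity.} The map $N\to\Pic S$ is injective because $m^2\ne2k$. Suppose it is not primitive. As $L^2=2$, we then have $H\equiv yL$ modulo $p\Pic S$ for some integer $y$ and prime $p$. For $p=2$ this gives $H_0\equiv(y+b)L$, contradicting (K1) for $X_0$. So $p$ is odd. Moreover $p^2$ divides $m^2-2k$, and $p$ divides $H\cdot(\Gamma-\Gamma')=8+2b^2-w$. The first condition leaves only
\[(\tau,k,p)=(5,12,5),\ (5,2,3),\ (4,14,3),\ (3,18,3).\]
In these cases $8+2b^2-w=7,\ 13,\ 8,\ 14$, which is prime to $p$.
\end{proof}

\begin{remark}
The pair $(\tau,k)$ also determines the Chern classes. For $\tau>0$ the threefold $X$ lies in $|2\zeta+(3-c_1)L|$ on $\PP(\phi_*\sO(H))$, whence $c_1=9-\tau$ and $2c_2=c_1^2+3c_1-k$. For $\tau=0$ and $H=2M$, the bundle $\phi_*\sO(M)$ has $c_1=3$ and $c_2=9-k/8$.
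\end{remark}

\appendix
\section{Tables}

Recall that $H=-K_X$ and $k=H^3$. The index of $X$ is $3$ for $\dP_9$. It is $2$ when $8\mid k$ and $\mu=\mu^+=2$, and $1$ in all other cases. A star marks an entry absent from the tables of \cite{JPR07}. Existence is quoted for the entries marked $\circ$ (classical) or $\dagger$ (Takeuchi, Fukuoka), and proved above for all others.

\subsection{Two del Pezzo fibrations}\label{T1}
There is one entry with different fibre degrees: $\dP_8$--$\dP_4$, with $k=16$ and $A=(H-L)/2$. Otherwise both sides have type $\dP_d$ and $A=\frac{2d}kH-L$.
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
d&9&8&6&5&4&3&2&1\\\hline
k&54&32,16,8^*&12^\dagger,6^\dagger,4^\dagger,2^\dagger&10,2^\dagger&8,4,2&6,2&4&2
\end{array}
\]

\subsection{A del Pezzo fibration and a conic bundle}\label{T2}
Here $\phi$ has type $\dP_d$ and $\phi^+$ has type $\CB_\tau$.
\[
\begin{array}{c|c|c|c|c|c|c}
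k&40&22^*&14&12&10&8\\\hline
(d,\tau)&(8,0)&(5,0)&(6,4)&(5,5)&(4,6)&(3,7)\\
A&\frac12H-L&H-2L&H-L&H-L&H-L&H-L
\end{array}
\]

\subsection{A del Pezzo fibration and a divisor contracted to a point}\label{T3}
The type of $E$ is given by $\sigma$.
\[
\begin{array}{c|c|c|c|c|c}
k&24&10^\circ&6&6^{*\dagger}&4\\\hline
(d,\sigma)&(8,4)&(6,4)&(4,2)&(2,2)&(3,1)\\
(-K_{Y^+})^3&32&18&8&8&9/2\\
E&\frac12H-L&H-L&H-L&H-2L&H-L
\end{array}
\]

\subsection{A del Pezzo fibration and the blow-up of a curve}\label{T4}
The curve has genus $g$ and degree $c$ in $Y^+$. We have $A=aH-L$ and $E=(ra-1)H-rL$. The open entry No.~16 of \cite[A.4]{JPR07} does not occur.
\[
\begin{array}{c|c|c|c|c|c}
k&d&Y^+&g&c&a\\\hline
22&6&V_{2,5}&0&4&1\\
18&5&V_{2,4}&0&3&1\\
14&4&V_{2,3}&0&2&1\\
10&3&V_{2,2}&0&1&1\\
18&6&Q_3&1&6&1\\
16&5&Q_3&3&7&1\\
16&6&\PP_3&1&6&1\\
14&5&\PP_3&4&7&1\\
12&4&\PP_3&7&8&1\\\hline
10^\circ&6&V_{1,16}&0&2&2\\
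8^\circ&5&V_{1,12}&0&1&2\\\hline
6^\dagger&5&\PP_3&8&9&2\\
8^\dagger&6&V_{2,4}&1&6&2\\
4^\dagger&5&Q_3&9&11&3\\
6^\dagger&6&V_{1,18}&1&6&3\\
4^\dagger&6&V_{1,16}&1&6&4
\end{array}
\]

\subsection{Two conic bundles}\label{T5}
Both sides have type $\CB_\tau$, and $A=\frac{2(12-\tau)}kH-L$.
\[
\begin{array}{c|l@{\qquad\quad}c|l}
\tau&k&\tau&k\\\hline
0&24,\ 16,\ 8^*,\ 6^*&6&6^*,\ 4^*,\ 2^*\\
3&18^*,\ 6^*,\ 2^*&7&2^*\\
4&16^*,\ 8^*,\ 2^*&8&2^*\\
5&14^*,\ 2^*&&
\end{array}
\]

\subsection{A conic bundle and a divisor contracted to a point}\label{T6}
In the last column \cite{JPR07} records $\delta=52$ in place of $(-K_{Y^+})^3$.
\[
\begin{array}{c|c|c|c|c}
k&32&14^*&8&6\\\hline
(\tau,\sigma)&(0,4)&(0,1)&(6,2)&(7,1)\\
(-K_{Y^+})^3&40&29/2&10&13/2\\
E&\frac12H-L&\frac12(H-L)&H-L&H-L
\end{array}
\]

\subsection{A conic bundle and the blow-up of a curve}\label{T7}
The notation is that of \ref{T4}. For $(k,\tau)=(10,3)$ the threefold $Y^+$ is the quadric, as in the text of \cite{JPR07}; the table there has a misprint.
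\[
\begin{array}{c|c|c|c|c|c}
k&\tau&Y^+&g&c&a\\\hline
22&3&Q_3&0&5&1\\
18&4&\PP_3&2&6&1\\\hline
14&3&V_{1,22}&0&3&2\\
12&4&V_{1,18}&0&2&2\\
10&5&V_{1,14}&0&1&2\\\hline
8&5&Q_3&5&9&2\\
10&3&Q_3&0&7&2\\
10&4&V_{2,5}&2&8&2\\
4&7&V_{1,8}&0&1&3\\
6&4&V_{2,4}&0&6&3\\
6&5&V_{1,14}&0&3&3\\
4&5&V_{2,5}&5&11&4\\
4&4&V_{1,22}&2&10&5
\end{array}
\]

\end{document}
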